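\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Srel}{S_{\rm rel}}

\begin{document}

\title{\textbf{The Semiclassical Approximation at the Page Time:\\ Limits That Hold in Every Quantum State}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Khan has derived validity conditions for semiclassical gravity from the Wheeler-DeWitt equation, and has suggested that the entanglement of Hawking radiation violates them near the Page time. We prove that his condition on the energy correlators fails in every state in which the black hole loses mass at the semiclassical rate, whatever its entanglement. The only dynamical input is that the mass remaining at one retarded time generates the later evolution. To leading order, the variance of the mass averaged over a time $t$ is at least $(\bar F/\pi)\ln(t/\tau)$, where $\bar F$ is the mean luminosity and $\tau$ the time resolution. The coefficient is optimal.

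We then identify a part of the geometry that has no classical limit. If the horizon radius is classical, the logarithms of the horizon redshifts accumulated in two successive epochs have a commutator that stays finite as $G_N\to0$. For a Schwarzschild black hole at the Page time, the product of their uncertainties exceeds $15$. No such state-independent obstruction exists at parametrically earlier times. Finally, we prove an inequality between entropy and energy fluctuations, which turns the logarithm into a power law when the radiation has nearly Hawking's entropy.
\end{abstract}

\tableofcontents

\section{Introduction}

An approximation that is excellent at each instant can still fail over a long time. Black hole evaporation tests semiclassical gravity in just this way. The corrections are suppressed by Newton's constant $G\equiv G_N$, but the information paradox appears only at the Page time, which is of order $1/G$ at fixed horizon radius. One must therefore ask whether a single classical background can last that long.

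Khan \cite{Khan} approached this question through the Wheeler-DeWitt (WDW) equation. Following Halliwell \cite{Halliwell}, he required the Wigner functional of the metric to have a bounded width near a time-like surface, called a WDW screen. This led to the condition that the connected energy correlators of the black hole and its radiation be $O(G^0)$. Since the entanglement entropy at the Page time is of order $1/G$, he suggested that the condition fails there, and that the near-horizon geometry ceases to be classical. The argument is conditional. It assumes semiclassical evolution up to the Page time, and the step from entropy to energy correlators is not derived.

Most of what is known about these fluctuations assumes a particular state of the radiation. With Hawking's statistics, the mass acquires a variance of order $1/G$ \cite{Bekenstein,WuFord,HuRoura}, and recoil delocalizes the black hole \cite{Page80,Flanagan}. Other arguments for a breakdown rest on two-dimensional models \cite{KLMO}, on a microscopic picture of the black hole \cite{DvaliGomez}, on an extrapolation of light-cone fluctuations \cite{CPR}, or on singular solutions of semiclassical equations \cite{LT}. Such arguments leave open whether quantum gravity could correlate the Hawking quanta so that the fluctuations cancel. This possibility deserves attention, because unitarity already requires correlations that Hawking's state lacks.

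The works closest to ours use the uncertainty principle. Barrow \cite{Barrow} observed that the Salecker-Wigner spreading of the position of a free black hole reaches its radius on the evaporation time scale. Gallock-Yoshimura and Hasegawa \cite{GH} bounded the energy variance of infalling coherent radiation in terms of its photon number. Yokokura \cite{Yokokura} related clock and matter fluctuations in minisuperspace. Here we bound the fluctuations of the mass and of the near-horizon geometry over the whole history, in an arbitrary state. We obtain three results.

\begin{itemize}
\item The condition of \cite{Khan} fails in every evaporating state, by at least a logarithm of $1/G$ with an optimal coefficient. See equations \eqref{main1} and \eqref{page1}.
\item The horizon radius and the horizon redshift cannot both be classical up to the Page time. See equation \eqref{main2}.
\item Suppressing the mass fluctuations costs a definite amount of relative entropy with respect to Hawking's state. This supplies the link between entropy and energy correlators that was missing in \cite{Khan}. See equations \eqref{main3} and \eqref{page3}.
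\end{itemize}

\subsection*{Plan of Paper}

In Section \ref{setup}, we recall the validity condition and state our assumptions. In Section \ref{every}, we derive an uncertainty relation for the mass at many times and find a state that saturates it. Section \ref{redshift} concerns the near-horizon geometry, and Section \ref{entropy} the role of entanglement. In Section \ref{discussion}, we describe the limits of our results and some open questions.

\section{WDW screens and the mass operator}\label{setup}

\subsection{The validity condition}

We set $\hbar=c=1$ and take $G\to0$ with the initial horizon radius fixed to one. Constants denoted by $C$ do not depend on $G$. The surface gravity of a black hole of mass $M$ is a smooth function $K(GM)$, with $K(x)=1/4x$ for the four-dimensional Schwarzschild solution. The Hawking luminosity is $\alpha K^2$, where $\alpha$ depends on the massless field content. The semiclassical mass at retarded time $u$ is thus $\mu(Gu)/G$, where
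\begin{equation}\label{law}
\frac{d\mu}{dz}=-\alpha K(\mu)^2 .
\end{equation}
We are interested in times $t=z/G$, with $z>0$ fixed and short of complete evaporation. The Page time is one such time.

Let $M$ be the energy inside a WDW screen and $E$ the energy of the radiation outside it. In the form in which they are applied to black holes in Section 7.1 of \cite{Khan}, the validity conditions require
$\langle M^nE^m\rangle-\langle M\rangle^n\langle E\rangle^m=O(G^0)$. In particular,
\begin{equation}\label{svc}
\Var M=O(G^0),\qquad \operatorname{Cov}(M,E)=O(G^0).
\end{equation}
The general conditions of \cite{Khan} contain further derivative terms, which are taken there to be $O(G^0)$. By the \textbf{validity condition} we will always mean \eqref{svc}.

\subsection{The mass on a distant screen}

We place the screen where the outgoing radiation propagates freely and does not return. This can be future null infinity, or the bath attached to an AdS black hole. Each partial wave of a massless bosonic field is then a chiral scalar $\phi^a(x)$, where $x$ is retarded time. The smeared energy flux is
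\begin{equation}
T(f)=\sum_{a=1}^N\int dx\,f(x):\!(\partial\phi^a)^2\!:(x).
\end{equation}
We keep a finite number $N$ of partial waves, enough to carry the Hawking flux. This removes the divergent vacuum fluctuations that come from arbitrarily high angular momenta \cite{BCHW,CPST}. The bounds of Sections \ref{every} and \ref{redshift} do not otherwise depend on $N$.

The flux generates reparametrizations of retarded time \cite{FH}:
\begin{equation}\label{flow}
e^{iT(\xi)}\,\partial\phi(x)\,e^{-iT(\xi)}=\gamma'(x)\,\partial\phi(\gamma(x)),
\end{equation}
where $\gamma$ is the unit-time flow of the vector field $\xi\partial_x$.

Fix a time resolution $\tau$, independent of $G$, and a smooth function $w\geq0$ of unit integral supported in $(-\tau/2,\tau/2)$. Let $\theta_u(x)=\int_{-\infty}^xw(y-u)\,dy$ be the associated smooth step. The mass at time $u$ is the total energy $H$ minus the energy already radiated:
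\begin{equation}\label{mass}
M(u)=H-T(1-\theta_u)=T(\theta_u)+H_{\rm rest}.
\end{equation}
The operator $H_{\rm rest}=H-T(1)$ commutes with the $\partial\phi^a$, because $H$ and $T(1)$ generate the same translation on them.

The flow of $\theta_u\partial_x$ is a rigid translation in the region $x\geq u+\tau/2$, and $\theta_v$ is supported in $x\geq v-\tau/2$. Equation \eqref{flow} therefore gives
\begin{equation}\label{screen}
\boxed{\,e^{isM(u)}M(v)e^{-isM(u)}=M(v+s)\quad\text{if } v\geq u+\tau\text{ and }v+s\geq u+\tau.\,}
\end{equation}
We call this the \textbf{screen relation}. It is the known property that the Bondi mass generates time translations to the future of its cut \cite{CPST}, and it plays the role of the boundary Schr\"odinger equation on the WDW screen. Its derivation says nothing about the interior, which may be arbitrarily quantum mechanical. The lower bounds of Sections \ref{every} and \ref{redshift} hold for any family of self-adjoint operators obeying \eqref{screen}.

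\subsection{The commutator of two masses}

Let $\psi$ be the state, purified if necessary. Whenever we discuss the variance of the mass, we assume that $M(u)\psi$ exists and is continuous in $u$. Write
\begin{equation}
m(u)=\langle M(u)\rangle,\qquad \delta M(u)=M(u)-m(u),\qquad F(u)=-m'(u).
\end{equation}
Take $v\geq u+\tau$, $s>0$ and $U=e^{-isM(u)}$. The screen relation says that $M(v)U=UM(v+s)$, so
\begin{equation}
\langle M(v)\psi,(U-1)\psi\rangle-\langle(U^\dagger-1)\psi,M(v+s)\psi\rangle=m(v+s)-m(v).
\end{equation}
Dividing by $s$ and letting $s\to0$, we find that $m$ is continuously differentiable and that
\begin{equation}\label{comm}
2\operatorname{Im}\langle\delta M(u)\psi,\delta M(v)\psi\rangle=F(v),\qquad v\geq u+\tau .
\end{equation}
In other words, $\langle[M(u),M(v)]\rangle=iF(v)$. \emph{This commutator does not decay as $u$ recedes into the past.}

\section{Violation of the validity condition in every state}\label{every}

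\subsection{An uncertainty relation for many times}

For one pair of times, \eqref{comm} gives the Mandelstam-Tamm relation $\Delta M(u)\,\Delta M(v)\geq|F(v)|/2$, where $\Delta$ denotes the standard deviation \cite{MT}. This is compatible with \eqref{svc}. We obtain more by using all pairs at once. The idea of extracting an infrared logarithm from the uncertainty principle goes back to the work of Pitaevskii and Stringari on one-dimensional quantum fluids \cite{PS}.

Let $t\geq\tau$, pick $a\in[0,\tau)$, and consider the times $u_k=a+k\tau$, $k=0,\dots,n$, that lie in $[0,t]$. The Gram matrix
\begin{equation}
\mathcal C_{jk}=\langle\delta M(u_j)\psi,\delta M(u_k)\psi\rangle
\end{equation}
is positive semidefinite. By \eqref{comm}, $\operatorname{Im}\mathcal C_{jk}=F(u_k)/2$ for $j<k$.

Next consider the Hermitian matrix
\begin{equation}
\mathcal B_{kj}=\frac{-i}{\pi(k-j)}\quad(k\neq j),\qquad\mathcal B_{kk}=0 .
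\end{equation}
It is a Toeplitz matrix with symbol $\frac2\pi\sum_{l\geq1}\frac{\sin lp}{l}=1-\frac p\pi$ on $0<p<2\pi$. The symbol lies in $[-1,1]$, so $\mathcal B\leq1$. This is Hilbert's inequality with Schur's constant \cite{Schur}. It follows that $\operatorname{Tr}[(1-\mathcal B)\mathcal C]\geq0$, which reads
\begin{equation}
\sum_{k=0}^n\Var M(u_k)\;\geq\;\sum_{j<k}\frac{2\operatorname{Im}\mathcal C_{jk}}{\pi(k-j)}
=\frac1\pi\sum_{k=1}^nF(u_k)\sum_{l=1}^k\frac1l .
\end{equation}
Now integrate over $a\in[0,\tau)$. The left side becomes $\int_0^t\Var M\,du$. On the right side, the coefficient of $1/(\pi l)$ becomes $\int_{l\tau}^tF\,du=m(l\tau)-m(t)$. We have proved the following.

\medskip\noindent
\textbf{Mass uncertainty relation:} \emph{If the screen relation holds, then in every state and for every $t\geq\tau$,}
\begin{equation}\label{main1}
\boxed{\;\int_0^t\Var M(u)\,du\;\geq\;\frac1\pi\sum_{1\leq l\leq t/\tau}\frac{m(l\tau)-m(t)}{l}.\;}
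\end{equation}
No expansion in $G$ has been made, and the right side involves only the mean mass.

\subsection{Application to an evaporating black hole}

Let $t=z/G$, and suppose only that the mean mass follows the semiclassical law to leading order:
\begin{equation}\label{mean}
\sup_{0\leq u\leq t}\big|Gm(u)-\mu(Gu)\big|\to0 .
\end{equation}
Since $\mu$ is Lipschitz, $\sum_{l\leq t/\tau}|\mu(Gl\tau)-\mu(0)|/l\leq CGt=Cz$. The sum in \eqref{main1} is therefore $G^{-1}[\mu(0)-\mu(z)+o(1)]\ln(t/\tau)$. In terms of the mean luminosity $\bar F=(\mu(0)-\mu(z))/z$,
\begin{equation}\label{page1}
\boxed{\;\frac1t\int_0^t\Var M(u)\,du\;\geq\;\Big(\frac{\bar F}{\pi}-o(1)\Big)\ln\frac t\tau .\;}
\end{equation}
The right side diverges like $\ln(1/G)$. \emph{Hence no state obeying \eqref{mean} satisfies the validity condition up to the Page time, or up to any fixed fraction of it.}

The mixed correlator in \eqref{svc} also diverges if the total energy has bounded variance. With $E=H-M$, the symmetrized covariance obeys
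\begin{equation}
\operatorname{Cov}(M,E)\leq\Delta M\,\Delta H-\Var M\leq\tfrac12\big(\Var H-\Var M\big).
\end{equation}

In \cite{Khan} the screen lies at the horizon, where the fluctuations need not equal those far away \cite{HuRoura}. Let $M'$ be the energy inside any such screen. Since $\Var M\leq2\Var M'+2\Var(M-M')$, either $M'$ or the energy between the two screens has a divergent variance.

\subsection{A state that saturates the bound}\label{coherent}

For a real profile $g$ with Fourier transform $\hat g$, define the one-particle norm
\begin{equation}\label{norm}
\|g\|^2=\frac1\pi\int_0^\infty\omega\,|\hat g(\omega)|^2d\omega
=\frac1{2\pi}\iint\frac{|g(x)-g(y)|^2}{(x-y)^2}\,dx\,dy .
\end{equation}
In the vacuum, the smeared field $2\partial\phi(g)$ has variance $\|g\|^2$. By the Cauchy-Schwarz inequality, $\|g\|^2\leq\|g\|_{L^2}\|g'\|_{L^2}$.

Choose a smooth compactly supported function $X$ with $\int X=0$ and with $X^2=\alpha K(\mu)^2$ near $[0,z]$. Take a single channel in the coherent state with $\langle\partial\phi(x)\rangle=J(x):=X(Gx)$, and let $H_{\rm rest}$ be the constant for which $m(0)=\mu(0)/G$. Then \eqref{screen} and \eqref{mean} hold. We do not suggest that black holes emit this state. Its purpose is to show that our assumptions imply nothing stronger.

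After the displacement is undone, $\delta M(u)$ becomes the operator
\begin{equation}\label{disp}
T(\theta_u)+2\partial\phi(g_u),\qquad g_u=\theta_uJ,
\end{equation}
acting on the vacuum. The two terms are uncorrelated, since one is even in the field and the other is odd. The first has the $G$-independent variance $\frac1{48\pi^2}\int_0^\infty\omega|\hat w|^2d\omega$.

For the second, note that $g_u'=w(\cdot-u)J+\theta_uJ'$, and that $\theta_uJ'$ has total variation $O(G)$. Hence
\begin{equation}
|\hat g_u|\leq\frac CG,\qquad
\omega|\hat g_u|\leq\min\Big(|J(u)|+CG,\;\frac C\omega\Big)+\frac{CG}{\omega}.
\end{equation}
We use the first estimate for $\omega<G$ and the second for $\omega>G$. Only the range $G<\omega<1$ contributes more than a constant to \eqref{norm}, and so
\begin{equation}\label{sat}
\Var M(u)\leq\frac{J(u)^2}{\pi}\ln\frac1G+C .
\end{equation}
The time average of $J^2$ is $\bar F$. The coefficient in \eqref{page1} is therefore optimal.

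\section{Breakdown of the classical near-horizon geometry}\label{redshift}

A divergent $\Var M$ does not by itself make the geometry fluctuate visibly. The horizon radius depends on $GM$, and $G\,\Delta M\to0$ in the state just constructed. We now exhibit a geometric quantity whose fluctuations survive the limit $G\to0$.

\subsection{The redshift operator}

Outside a slowly evaporating black hole, the radial part of the metric is $-f\,du^2-2\,du\,dr$, with $\partial_rf=2\kappa$ at the horizon. If $V$ labels the ingoing light rays, which obey $\partial_ur=-f/2$, this becomes $-2(\partial_Vr)\,du\,dV$. Moreover $\partial_u\ln|\partial_Vr|=-\partial_rf/2$. In the adiabatic approximation, the near-horizon component $g_{uV}$ therefore changes by the factor $\exp(-\int\kappa\,du)$. This is the exponential redshift on which Hawking's calculation rests \cite{Hawking,BLSV}.

Accordingly, we define the \textbf{redshift operator}
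\begin{equation}
\eta(a,b)=\int_a^b\hat\kappa(u)\,du,\qquad\hat\kappa(u)=K\big(GM(u)\big).
\end{equation}
From now on $K$ denotes any real Schwartz function that equals the surface gravity near the classical range $\mu([0,z])$. Then $\eta$ is bounded and self-adjoint, and our conclusions hold for every such choice of $K$. The adiabatic approximation serves only to interpret $\eta$, and is not used below.

We say that \textbf{the horizon radius is classical} up to $t=z/G$ if, for every $\epsilon>0$,
\begin{equation}\label{classical}
\sup_{0\leq u\leq t+\tau}\operatorname{Prob}\big(|GM(u)-\mu(Gu)|>\epsilon\big)\to0\quad\text{as }G\to0 .
\end{equation}
This allows any mass fluctuations of size $o(1/G)$. If it fails, the semiclassical solution already misdescribes the size of the black hole.

\subsection{The commutator of two redshifts}

Let $\kappa_0=K(\mu(0))$ and $\kappa_2=K(\mu(z))$, and assume that they differ. Choose $z_1\in(0,z)$ such that $\kappa_1:=K(\mu(z_1))=\sqrt{\kappa_0\kappa_2}$. With $t_1=z_1/G$, put
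\begin{equation}
\eta_1=\eta(0,t_1-2\tau),\qquad\eta_2=\eta(t_1,t).
\end{equation}
For $u\leq t_1-2\tau$ and $|s|\leq\tau$, the screen relation gives $e^{isM(u)}\eta_2e^{-isM(u)}=\eta(t_1+s,t+s)$. Hence
\begin{equation}
[e^{isM(u)},\eta_2]=\int_0^sdr\,\big(\hat\kappa(t+r)-\hat\kappa(t_1+r)\big)\,e^{isM(u)} .
\end{equation}
Write $K(x)=\int k(y)e^{ixy}dy$, where $k$ decreases rapidly. Inserting this in $\eta_1$ gives
\begin{equation}\label{etacomm}
[\eta_1,\eta_2]=\int_0^{t_1-2\tau}\!\!du\int_{|y|\leq\tau/G}\!\!dy\,k(y)\int_0^{Gy}\!\!dr\,
\big(\hat\kappa(t+r)-\hat\kappa(t_1+r)\big)e^{iyGM(u)}+\mathcal R .
\end{equation}
The remainder $\mathcal R$ comes from $|y|>\tau/G$. Its operator norm is at most $2t^2\sup|K|\int_{|y|>\tau/G}|k|$, which tends to zero. The main term has norm at most $2z_1\sup|K|\int|yk|$. Thus \emph{the commutator is bounded in norm, uniformly in $G$.}

Now assume \eqref{classical}. For any bounded continuous function $h$, the vector $\big(h(GM(u))-h(\mu(Gu))\big)\psi$ tends to zero uniformly in $u$. In the expectation value of \eqref{etacomm}, we apply this to $\hat\kappa$ acting to the left and to the exponential acting to the right. Dominated convergence, together with $\int yk(y)e^{ixy}dy=-iK'(x)$, yields
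\begin{equation}
\langle[\eta_1,\eta_2]\rangle\to-i(\kappa_2-\kappa_1)\int_0^{z_1}K'(\mu(\zeta))\,d\zeta .
\end{equation}
By \eqref{law}, $\frac{d}{d\zeta}K(\mu)^{-1}=\alpha K'(\mu)$. Therefore
\begin{equation}\label{Gamma}
\langle[\eta_1,\eta_2]\rangle\to\frac i\alpha(\kappa_2-\kappa_1)\Big(\frac1{\kappa_0}-\frac1{\kappa_1}\Big)=i\Gamma,
\qquad\Gamma:=\frac1\alpha\Big(\sqrt{\frac{\kappa_2}{\kappa_0}}-1\Big)^2 .
\end{equation}
Robertson's inequality now bounds $\Delta\eta_1\Delta\eta_2$ from below.

A variance could be produced by rare events, so let us also exclude concentration in probability. Suppose that along some sequence $G\to0$ there were numbers $c_1,c_2$, depending on $G$, for which $A=\eta_1-c_1$ and $B=\eta_2-c_2$ both tend to zero in probability. Then $(e^{iaA}-1)\psi$ and $(e^{ibB}-1)\psi$ tend to zero uniformly for $|a|,|b|\leq1$. Applying Duhamel's formula twice gives
\begin{equation}
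[e^{iA},e^{iB}]=-\int_0^1\!\!\int_0^1da\,db\;e^{iaA}e^{ibB}\,[A,B]\,e^{i(1-b)B}e^{i(1-a)A}.
\end{equation}
The expectation value of the left side tends to $0$. Since $[A,B]$ is uniformly bounded, that of the right side tends to $-i\Gamma\neq0$. This is a contradiction, and we have proved the following.

\medskip\noindent
\textbf{Redshift uncertainty relation:} \emph{Suppose that the screen relation holds and that the horizon radius is classical up to $t=z/G$. Then}
\begin{equation}\label{main2}
\boxed{\;\liminf_{G\to0}\;\Delta\eta_1\,\Delta\eta_2\;\geq\;\frac1{2\alpha}\Big(\sqrt{\frac{\kappa_2}{\kappa_0}}-1\Big)^2,\;}
\end{equation}
\emph{and the probability distributions of $\eta_1$ and $\eta_2$ cannot both become sharp as $G\to0$.}

\subsection{Why the Page time?}

Newton's constant has dropped out of \eqref{main2}. For a Schwarzschild black hole emitting photons and gravitons, Page finds a luminosity $3.7474\times10^{-5}/(GM)^2$, and a mass at the Page time equal to $0.77301$ of the initial mass \cite{Page13}. Thus $\alpha=5.996\times10^{-4}$ and $\kappa_2/\kappa_0=1.2936$, which gives
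\begin{equation}
\liminf_{G\to0}\;\Delta\eta_1\,\Delta\eta_2\geq15.7 .
\end{equation}
At least one of the two redshifts is uncertain by $3.9$ e-folds or more, however large the black hole is. The bound does vanish for a large number of matter species, to which $\alpha$ is proportional. This agrees with the expectation that semiclassical gravity becomes exact in that limit.

Let us show that the time scale $1/G$ cannot be shortened. Take the state of subsection \ref{coherent} and an interval $I\subset[0,t]$. By Taylor's theorem,
\begin{equation}
\hat\kappa(u)\psi=K(Gm)\psi+GK'(Gm)\,\delta M(u)\psi+O\big(G^2\langle\delta M(u)^4\rangle^{1/2}\big).
\end{equation}

We first bound the error term. Call the two terms of \eqref{disp} $A_0$ and $B_0$, so that $\delta M^2$ becomes $A_0^2+2B_0A_0+[A_0,B_0]+B_0^2$. On the vacuum, the first term has a norm independent of $G$. The second has norm $O(\|g_u\|)$, because $A_0$ creates two quanta. The third is a field smeared with $\theta_ug_u'$ and has norm $O(1)$. The fourth has norm $\sqrt3\|g_u\|^2$. Hence $\langle\delta M^4\rangle^{1/2}=O(\ln G^{-1})$, and the error integrates over $I$ to $O(G\ln G^{-1})$.

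The linear term integrates to $T(q)+2\partial\phi(qJ)$ acting on the vacuum, where $q=\int_IGK'(Gm(u))\,\theta_u\,du$. The first piece has norm at most $CG|I|$. For the second, we have $|q|\leq CG|I|$ and $\|q'\|_{L^2}\leq CG|I|^{1/2}$, so that
\begin{equation}
\|qJ\|^2\leq\|qJ\|_{L^2}\,\|(qJ)'\|_{L^2}\leq C\,G^{1/2}|I|\cdot G|I|^{1/2}.
\end{equation}
Altogether,
\begin{equation}
\Delta\eta(I)\leq C\,(G|I|)^{3/4}+o(1).
\end{equation}
In this state the redshift is sharp over every interval of length $o(1/G)$. Other states may lose their classical character sooner. \emph{The Page time is the scale at which every state has lost it.}

\section{Entanglement and the rate of violation}\label{entropy}

Entanglement has played no part so far. We now show that it controls how strongly the validity condition fails. We work in the continuum with the actual flux $T$, and the state $\rho$ of the radiation is arbitrary.

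\subsection{The Hawking state}

Let $|j\rangle$ be the coherent state with $\langle\phi\rangle=j$. Norms now include a sum over channels, and $\|\cdot\|_P$ denotes the double integral in \eqref{norm} restricted to $P\times P$.

Our reference state $\sigma$ is the mixture of the states $|j\rangle$ over a smooth centered Gaussian process $j=\sum_iZ_ie_i$, where the $Z_i$ are independent standard normal variables. We call it a \textbf{Hawking state} if there are positive constants $\nu,D,\Omega,\ell_0$, independent of $G$, such that
\begin{gather}
\Big\|\sum_ic_ie_i\Big\|^2\leq\frac\nu2\sum_ic_i^2\quad\text{for all real }c_i,\label{G1}\\
\E\|j'\|_P^2\geq D|P|,\qquad\E\|j''\|_P^2\leq\Omega^2D|P|\label{G2}
\end{gather}
for every interval $P\subset(0,t)$ with $|P|\geq\ell_0$. The first condition bounds the occupation numbers by $\nu$. The second says that quanta are emitted steadily, with typical frequencies at most of order $\Omega$.

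Stationary Hawking radiation, with occupation numbers $n_a(\omega)$ that include the greybody factors \cite{Hawking}, is of this form. One takes the $e_i$ to be $\sqrt{n/2}$ times a real orthonormal basis of the one-particle space, so \eqref{G1} holds with $\nu=\sup n$. This is finite for a Schwarzschild black hole. The covariance is
$\E\,j^a(x)j^a(y)=\int_0^\infty\frac{d\omega}{2\pi\omega}n_a\cos\omega(x-y)$, from which
\begin{equation}
\lim_{|P|\to\infty}\frac{\E\|j^{(k)}\|_P^2}{|P|}=\sum_a\int_0^\infty\frac{d\omega}{2\pi}\,\omega^{2k}n_a(\omega).
\end{equation}
This gives \eqref{G2}. The definition does not require stationarity, so it also accommodates a slowly changing temperature.

We write $\Srel$ for the relative entropy $S(\rho\|\sigma)$ on the algebra of the radiation emitted during $(0,t)$.

\subsection{The effect of small time shifts}

We will say that a smooth function $f_b$, compactly supported in $(0,t)$, is a \textbf{window} if $|f_b'|\leq\Omega$ and $f_b=1$ within a distance $1/\Omega$ of an interval $P_b$ with $|P_b|\geq\ell_0$. Take finitely many windows with disjoint supports, and fix $0<\varepsilon\leq1$. Set
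\begin{equation}
\xi=\sum_bs_bf_b,\qquad|s_b|\leq\varepsilon/\Omega,\qquad U=e^{iT(\xi)} .
\end{equation}
Since $|\xi'|\leq\varepsilon$, the flow in \eqref{flow} obeys $e^{-\varepsilon}\leq\gamma'\leq e^\varepsilon$. On $P_b$ it is the translation $\gamma(x)=x+s_b$. We bound $\langle U\rangle_\sigma$ in four steps.

First, let $Rh=h\circ\gamma$. The quantity $\|h\|^2$ is the least Dirichlet energy of an extension of $h$ to the upper half plane. Composing an extension with $(x,y)\mapsto(\gamma(x),y)$ multiplies its Dirichlet energy by at most $e^\varepsilon$. Hence $\|R\|^2\leq e^\varepsilon$.

Second, let $g=(R-1)j$, and consider the field quadrature $(g,\phi)/\|g\|$, where $(\cdot,\cdot)$ is the real inner product of \eqref{norm}. In the state $|j\rangle$ it is Gaussian with variance $1/4$. In $U^\dagger|j\rangle$ it is Gaussian with variance at most $e^\varepsilon/4$, and its mean is shifted by $\|g\|$. The overlap of two states is at most $\int\sqrt{p_1p_2}$, where $p_1,p_2$ are their distributions for any one observable. For Gaussians with variances $V_1,V_2$ and means a distance $d$ apart, this integral is at most $\exp[-d^2/(4V_1+4V_2)]$. Thus
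\begin{equation}
|\langle j|U|j\rangle|\leq e^{-\lambda\|g\|^2},\qquad\lambda=\frac1{1+e^\varepsilon}.
\end{equation}

Third, we average over $j$. The vector $g$ is Gaussian. By \eqref{G1}, the eigenvalues $r_i$ of its covariance are at most $\frac\nu2(1+e^{\varepsilon/2})^2\leq\nu/\lambda$. Using $\ln(1+2x)\geq2x/(1+x)$ for $x\geq0$, we get
\begin{equation}
|\langle U\rangle_\sigma|\leq\E\,e^{-\lambda\|g\|^2}=\prod_i(1+2\lambda r_i)^{-1/2}\leq\exp\Big(-\frac{\lambda\,\E\|g\|^2}{1+\nu}\Big).
\end{equation}

Fourth, the squares $P_b\times P_b$ are disjoint, so $\|g\|^2\geq\sum_b\|g\|_{P_b}^2$. On $P_b$ we have $g=s_bj'+\int_0^{s_b}(s_b-r)\,j''(\cdot+r)\,dr$. The triangle inequality and \eqref{G2} give
\begin{equation}
\big(\E\|g\|_{P_b}^2\big)^{1/2}\geq\Big(|s_b|-\frac{\Omega s_b^2}{2}\Big)\sqrt{D|P_b|}\geq\Big(1-\frac\varepsilon2\Big)|s_b|\sqrt{D|P_b|}.
\end{equation}

Combining these steps, we obtain
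\begin{equation}\label{char}
\big|\big\langle e^{i\sum_bs_bT(f_b)}\big\rangle_\sigma\big|\leq\prod_be^{-v_bs_b^2/2},
\qquad v_b:=\frac{2(1-\varepsilon/2)^2}{(1+e^\varepsilon)(1+\nu)}\,D|P_b| .
\end{equation}
The bound factorizes, although the windows are correlated in $\sigma$.

\subsection{The entropy cost of suppressing fluctuations}

Suppose that $\Var_\rho T(f_b)\leq x_bv_b$, with $0<x_b<1$. The operators $X_b=T(f_b)-\langle T(f_b)\rangle_\rho$ commute, so they have a joint distribution in each state. Relative entropy cannot increase on restriction to a subalgebra \cite{OP}. The classical Gibbs inequality then gives, for any bounded positive function $Y$ of the $X_b$,
\begin{equation}\label{gibbs}
\Srel\geq\langle\ln Y\rangle_\rho-\ln\langle Y\rangle_\sigma .
\end{equation}
Choose $Y=\prod_be^{-a_bX_b^2/2}$ with $a_b=(1-x_b)/(x_bv_b)$. The first term is then at least $\sum_b(x_b-1)/2$.

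For the second term, let the $\tilde s_b$ be independent centered Gaussian variables of variance $a_b$. Set $s_b=\tilde s_b$ if $|\tilde s_b|\leq\varepsilon/\Omega$, and $s_b=0$ otherwise. Since a cosine is at most one,
\begin{equation}
e^{-a_bX^2/2}=\E\cos(\tilde s_bX)\leq\E\cos(s_bX)=\E\,e^{is_bX}
\end{equation}
for all real $X$. We multiply these inequalities and apply \eqref{char}:
\begin{equation}
\langle Y\rangle_\sigma\leq\prod_b\E\,e^{-v_bs_b^2/2}
\leq\prod_b\Big[(1+a_bv_b)^{-1/2}+\operatorname{Prob}\big(|\tilde s_b|>\varepsilon/\Omega\big)\Big].
\end{equation}
Here $(1+a_bv_b)^{-1/2}=\sqrt{x_b}$. The probability is at most $\exp[-\varepsilon^2/(2\Omega^2a_b)]$, and $1/a_b\geq x_bv_b$. Substitution in \eqref{gibbs} proves the following.

\medskip\noindent
\textbf{Entropy-fluctuation inequality:} \emph{Let $\sigma$ be a Hawking state, and let the $f_b$ be windows with disjoint supports. Every state $\rho$ with $\Var_\rho T(f_b)\leq x_bv_b$, $0<x_b<1$, obeys}
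\begin{equation}\label{main3}
\boxed{\;\Srel\;\geq\;\sum_b\left[\frac{x_b-1}{2}-\ln\Big(\sqrt{x_b}+e^{-\varepsilon^2x_bv_b/(2\Omega^2)}\Big)\right].\;}
\end{equation}
For long windows, each term tends to $\frac12(x_b-1-\ln x_b)$. This is the relative entropy of two Gaussians whose variances are in the ratio $x_b$.

\subsection{Application to the Page curve}

Assume that $\Srel$ is finite, and divide $[0,t]$ into $n=\lfloor4\Srel\rfloor+1$ cells of length $L=t/n$. Fix a smooth function $\chi$ supported in $[\frac18,\frac78]$ and equal to one on $[\frac14,\frac34]$. Let $\chi_b$ be its rescaled copy in cell $b$. Take $f_b=\chi_b*w$, let $P_b$ be the middle third of the cell, and put $\varepsilon=1$. All the $v_b$ then equal
\begin{equation}
v=\frac{DL}{6(1+e)(1+\nu)} .
\end{equation}
There is an $L_0$, independent of $G$ and $\rho$, such that for $L\geq L_0$ the $f_b$ are windows with disjoint supports and $v\geq54\,\Omega^2$.

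Apply \eqref{main3} to those windows in which $\Var_\rho T(f_b)\leq v/9$. Each contributes at least $-\frac49-\ln(\frac13+e^{-3})>\frac12$. There are therefore at most $2\Srel<n/2$ of them.

By \eqref{mass} and an integration by parts, $T(f_b)=\int\chi_b'(u)M(u)\,du$. In each of the remaining cells, the Cauchy-Schwarz inequality gives
\begin{equation}
\frac v9<\Var_\rho T(f_b)\leq\frac{\|\chi'\|_{L^2}^2}{L}\int_{\text{cell }b}\Var M(u)\,du .
\end{equation}
Summing over these cells shows that the time average of $\Var M$ is at least $v/(18\|\chi'\|_{L^2}^2)$. Since $L\geq t/(1+4\Srel)$, there is a constant $c_*>0$, independent of $G$ and $\rho$, such that
\begin{equation}\label{page3}
\boxed{\;\frac1t\int_0^t\Var M(u)\,du\;\geq\;\frac{c_*\,t}{1+4\Srel}\qquad\text{whenever }t\geq L_0(1+4\Srel).\;}
\end{equation}

To relate this to entanglement, suppose that $\rho$ has the same one- and two-point functions of the field as $\sigma$. With a regulator, $\ln\sigma$ is quadratic in the field, so $\Srel=S(\sigma)-S(\rho)$. Thus $\Srel$ is the amount by which the entanglement entropy of the radiation falls short of Hawking's value.

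If this shortfall is $O(G^{-p})$ at a time $t=z/G$, with $0\leq p<1$, then \eqref{page3} forces an average mass variance of order $G^{p-1}$ at least. For $p=0$ this is the order $1/G$ found in \cite{Bekenstein,WuFord,HuRoura} from Hawking's statistics. Equation \eqref{page3} shows that a power-law divergence persists under arbitrary non-Gaussian corrections, even ones whose relative entropy diverges like $G^{-p}$. This establishes the implication suggested in \cite{Khan}, with the closeness of the entropy to Hawking's value as its hypothesis.

\section{Discussion}\label{discussion}

\subsection{Summary}

The masses of a radiating black hole at different times do not commute, and their commutator does not decay. From this we showed that the validity condition of \cite{Khan} fails in every evaporating state, and we found the least possible violation. We also showed that the horizon radius and the horizon redshift cannot both be classical over a time of order the Page time. Entanglement is not needed for either conclusion. When it is close to Hawking's value, it raises the violation from a logarithm to a power of $1/G$.

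These results have definite limits. They single out the scale $1/G$, but not the instant at which the Page curve turns over. They do not imply large curvature fluctuations, or any effect on an infalling observer. What fails is the description of the whole history by one background with a definite redshift, and a superposition of locally smooth backgrounds is consistent with all our bounds. In particular, we have not explained how information leaves the black hole.

\subsection{Some Questions}

\subsubsection*{Reflecting boundaries?}

We derived the screen relation for radiation that never returns. For a small black hole in AdS with reflecting boundary conditions, or in a closed universe, it can hold only approximately. How large an error in \eqref{screen} can the bounds tolerate?

\subsubsection*{Is the entropy bound optimal?}

The scaling of \eqref{page3} agrees with the known variance at $p=0$, but we have not constructed states that attain it for $0<p<1$. The bound is also useful only when $\Srel$ is small compared with $t$. For a freely recoiling black hole, the angular distribution of the radiation changes greatly \cite{Flanagan}, so one would want a reference state that follows the center of mass. Sections \ref{every} and \ref{redshift} need no reference state.

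\subsubsection*{A weaker validity condition?}

No evaporating state obeys \eqref{svc} up to the Page time, whereas \eqref{classical} can be satisfied. Can one derive from the WDW equation an approximation that assumes only \eqref{classical}, and keeps the redshifts as quantum variables with the commutator \eqref{Gamma}?

\end{document}
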